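\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm}
\usepackage{thmtools,thm-restate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\renewcommand{\labelenumi}{(\roman{enumi})}
\newcommand{\dspr}{d_{\mathrm{SPR}}}

\title{A Short Proof of Flatness in the Limit for the\\
Rooted Phylogenetic Subtree-Prune-Regraft Graph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Random walks made of rooted subtree-prune-regraft (rSPR) moves are a basic
model of phylogenetic tree search. Whidden and Matsen proved that, for the
uniform walk, the Ricci-Ollivier curvature between two trees that differ in the
position of a fixed subtree tends to zero as the trees grow. Their proof rests
on exact counts of rSPR neighbors and on a separate bound for shared neighbors.

In this paper, we give a short, self-contained proof that needs neither. We
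delete the subtree that was moved and work in the one tree that remains. An
argument on five labels shows that almost all moves of this tree have different
results, and this fact yields both the upper and the lower curvature bound. For
trees with $n$ leaves and a moved subtree with $k$ leaves, the curvature has
absolute value at most $(8k+52)/(n-1)$.
\end{abstract}

\section{Introduction}
Evolutionary trees are often inferred by Markov chain Monte Carlo, with a chain
that repeatedly cuts a subtree from its current tree and attaches it elsewhere.
For rooted trees, such a chain walks on the \emph{rSPR graph}, in which two
trees are joined when one subtree-prune-regraft move turns one into the other.
The geometry of graphs of this kind has a measurable effect on how well the
chains mix~\cite{WM15}.

Much of what is known about their local geometry comes from counting. Allen and
Steel~\cite{AS} counted the SPR neighbors of an unrooted tree, and
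Song~\cite{Song} did so for rooted trees, where the answer depends on the shape
of the tree. Humphries and Wu~\cite[Lemma~3.1]{HW} isolated the principle behind
the unrooted count: different moves can have the same result only if they are
nearest neighbor interchanges (NNIs).

Whidden and Matsen~\cite{WM} brought Ollivier's curvature~\cite{Oll} to the rSPR
graph. Their main curvature theorem (Theorem~6.1; we use the numbering of the
arXiv text) says that the graph becomes flat, as the number $n$ of leaves grows,
along moves of a fixed subtree. The only earlier proof we know is theirs, and it
has four ingredients: Song's degree bounds (Lemma~5.1), a formula for the change
in degree under a move (Lemma~5.3), a pairing of neighbors derived from that
analysis (Corollary~5.4), and a bound of $6n-17$ on the number of shared
neighbors (Lemma~5.6). The last of these draws on a duplicate-free enumeration
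of moves (Lemma~3.2). The transport estimate is then made for trees of equal
degree and again for trees of unequal degree.

In this paper, we prove the theorem directly from the definitions. Suppose that
$T$ and $S$ differ in the position of a subtree $R$. From~\cite{WM} we keep the
idea of applying the same move to both trees and carrying the leftover mass a
distance of at most three; see~\cite{BM,JL} for the role of matchings and
triangles in the curvature of general graphs. The simplification is to take
these moves from the tree $F$ left by deleting $R$. Moves that have different
results on $F$ still have different results when $R$ is put back, \emph{wherever}
it is put back. So one injectivity statement shows both that the pairs do not
repeat and that no paired neighbor of $T$ is a paired neighbor of $S$. Shared
neighbors then need no analysis of their own, and no degree has to be computed.

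The injectivity statement is a weak rooted form of the principle
in~\cite{AS,HW} and \cite[Lemma~3.2]{WM}. We do not assume it, but prove it by a
double count on five labels. Our final bound is explicit and holds for all sizes
$k$ of $R$; its order $k/n$ is already implicit in~\cite{WM}. The appendix
contains the complete proofs of the two lemmas and the theorem.

\section{Preliminaries}
A \emph{tree} is a rooted binary tree with distinctly labelled leaves, together
with an extra node $\rho$ joined to the root from above. Its \emph{labels} are
the leaves and $\rho$. Every other node meets three edges, and a tree with $n$
leaves has $2n-1$ edges. Two trees are equal if there is a label-preserving
isomorphism between them. A \emph{subtree} consists of everything below some
edge. A \emph{quartet} is a set of four labels. A tree pairs off each quartet in
exactly one way $ab|cd$ such that the path from $a$ to $b$ is disjoint from the
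path from $c$ to $d$.

A \emph{move} of $T$ is an ordered pair $\mu=(e,f)$ of distinct edges such that
$f$ is not below $e$. Its result $T^\mu$ is formed by detaching $e$ from its
upper end $p$, attaching it to a new node that subdivides $f$, and suppressing
$p$. The leaves below $e$ form the \emph{pruned set}. The results other than $T$
itself make up the neighborhood $N(T)$ in the rSPR graph, and $\dspr$ denotes
distance in this graph.

Given trees $F$ and $R$ with disjoint leaf sets and an edge $t$ of $F$, let
$F+_tR$ be the tree formed by subdividing $t$ and hanging $R$ from the new node.
For a given $R$,
\begin{equation}\label{eq:recover}
  F+_tR \text{ determines both } F \text{ and } t.
\end{equation}
Indeed, deleting $R$ and suppressing its parent returns $F$, and $t$ is the only
edge of $F$ below which lie exactly the leaves of $R$'s sibling subtree. Trees
$T$ and $S$ \emph{differ in the position of $R$} if $T=F+_tR$ and $S=F+_sR$ with
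$s\ne t$. Such trees are distinct by~\eqref{eq:recover}, so $\dspr(T,S)=1$.

Let $m_T$ be the uniform probability measure on $N(T)$. The transportation
distance $W_1(m_T,m_S)$ is the least cost of turning $m_T$ into $m_S$, when
carrying mass $x$ from $T'$ to $S'$ costs $x\,\dspr(T',S')$. The \emph{coarse
Ricci-Ollivier curvature} of the uniform random walk is
\[
  \kappa(T,S):=1-\frac{W_1(m_T,m_S)}{\dspr(T,S)}.
\]

\section{Rooted SPR Neighborhoods}
We first single out moves that can be recognized from their results. A move
$(e,f)$ is \emph{long} if at least two edges lie strictly between $e$ and $f$.
This excludes only the NNIs and the moves that do nothing.

\begin{restatable}{lem}{longmoves}\label{lem:long}
The results of the long moves of a tree $F$ are different from $F$ and from one
another.
\end{restatable}

Next we apply this to the tree $F$ that underlies two adjacent trees. A long
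move of $F$ that stays clear of both positions of $R$ can be made in either
tree, and few moves of either tree are left over.

\begin{restatable}{lem}{pairing}\label{lem:pairing}
Let $T$ and $S$ be trees with $n$ leaves that differ in the position of a
subtree $R$ with $k$ leaves, and put $b=(4k+26)(2n-1)$. For some $g\ge0$ there
are trees $T'_1,\dots,T'_g\in N(T)$ and $S'_1,\dots,S'_g\in N(S)$ such that:
\begin{enumerate}
\item these $2g$ trees are all distinct, and $\dspr(T'_i,S'_i)=1$ for each $i$;
\item each of $T$ and $S$ has at most $g+b$ moves.
\end{enumerate}
\end{restatable}

\section{Curvature}
When $k$ is small relative to $n$, Lemma~\ref{lem:pairing} places nearly all of
$m_T$ and $m_S$ on two disjoint sets that are matched by edges. The matching
keeps the transport cost from being much more than one, and disjointness keeps
it from being much less. This gives the flatness theorem of~\cite{WM}.

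\begin{restatable}{thm}{flatness}\label{thm:flat}
If trees $T$ and $S$ with $n$ leaves differ in the position of a subtree with
$k$ leaves, then
\[
  |\kappa(T,S)|\le\frac{8k+52}{n-1}.
\]
In particular, if $R$ is a fixed tree and $T_n,S_n$ are any trees with $n$
leaves that differ in the position of $R$, then
$\lim_{n\to\infty}\kappa(T_n,S_n)=0$.
\end{restatable}

The bound does not depend on the shapes of the trees or on how far the subtree
travels. The limit is therefore still zero when $R$ varies with $n$ and has
$o(n)$ leaves.

\section{Conclusion and future work}
We have derived flatness in the limit from two facts: long moves have distinct
results, and most of them commute with attaching a small subtree. The finer
counts of~\cite{WM} serve other purposes there, such as bounding the extreme
curvatures of adjacent trees, but flatness does not require them. Our estimate
does not identify the limiting curvature when the subtree holds a fixed
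proportion of the leaves. In that range the unpaired moves can carry a positive
share of the mass, and one would need to know how far that mass must travel.

\appendix
\section{Supplementary Proofs}

\longmoves*
\begin{proof}
Let $(e,f)$ be a long move with pruned set $A$ and result $F'$, and let
$a\in A$. The path in $F$ that begins with $e$ and ends with $f$ has at least
three inner nodes. For $i=1,2,3$, choose a label $c_i$ reached by leaving this
path at its $i$th inner node. Choose a label $c_4$ at or beyond the far end of
$f$. In $F$, the path from $a$ to $c_4$ passes the branches to $c_1,c_2,c_3$ in
that order. In $F'$, the path from $c_1$ to $c_4$ passes the branches to
$c_2,c_3,a$ in that order. Hence, whenever $1\le i<j<l\le4$,
\[
  F \text{ has } ac_i|c_jc_l
  \qquad\text{and}\qquad
  F' \text{ has } c_ic_j|c_la .
\]
All four of these quartets change their pairing. In particular, $F'\ne F$.

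Suppose that a long move with pruned set $B$ also gives $F'$. A quartet that
changes must have exactly one label in $B$. Indeed, with none, its pairing is
decided by the unchanged tree outside $B$. With two, those two are paired both
before and after the move. With three or four, its pairing is decided by the
unchanged rooted subtree on $B$.

If $a\notin B$, it follows that each of the four triples in
$C=\{c_1,c_2,c_3,c_4\}$ has exactly one label in $B$. Each label of $C$ lies in
three triples, so $4=3\,|B\cap C|$, which is impossible. Thus $A\subseteq B$,
and $A=B$ by symmetry. The two moves therefore prune the same subtree, and
by~\eqref{eq:recover} they regraft it to the same edge.
\end{proof}

\pairing*
\begin{proof}
Write $T=F+_tR$ and $S=F+_sR$. Call an edge of $F$ \emph{free} if it shares no
node with $s$ or $t$. Free edges are also edges of $T$ and $S$, and whether one
lies below another is the same in all three trees. Let $\mu_1,\dots,\mu_g$ be
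the long moves of $F$ in which both edges are free.

Such a move $\mu_i=(e,f)$ alters only $f$ and the three edges at the upper end
of $e$, none of which is $s$ or $t$. So $s$ and $t$ remain distinct edges of
$F^{\mu_i}$, and the move commutes with attaching $R$:
\[
  T'_i:=T^{\mu_i}=F^{\mu_i}+_tR,
  \qquad
  S'_i:=S^{\mu_i}=F^{\mu_i}+_sR .
\]
By Lemma~\ref{lem:long} and~\eqref{eq:recover}, these $2g$ trees are different
from one another and from $T$ and $S$. Thus $T'_i\in N(T)$ and $S'_i\in N(S)$.
Since $T'_i$ and $S'_i$ differ in the position of $R$, this proves (i).

For (ii), we count the other moves of $T$; the count for $S$ is the same. At
most $10$ edges of $F$ are not free, and $T$ has $2k$ more edges than $F$. So at
most $2(2k+10)(2n-1)$ moves of $T$ contain an edge that is not free. Each
remaining move is a move $(e,f)$ of $F$ that is not long. Given $e$, there are
at most six choices of $f$: the two other edges at the upper end of $e$, and at
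most four edges one step further. The total is at most
$(4k+20+6)(2n-1)=b$.
\end{proof}

\flatness*
\begin{proof}
Apply Lemma~\ref{lem:pairing}, and put $D=g+b$ and $\varepsilon=b/D$. Any two
distinct edges of $T$ form a move in at least one order. Hence
$D\ge\binom{2n-1}{2}=(2n-1)(n-1)$, and
\[
  \varepsilon\le\frac{4k+26}{n-1}.
\]
A tree has no more neighbors than moves, so $m_T(T'_i)\ge1/D$ and
$m_S(S'_i)\ge1/D$ for every $i$.

To bound $W_1$ from above, carry mass $1/D$ from each $T'_i$ to $S'_i$. This
moves a total of $g/D=1-\varepsilon$ over distance one. Carry the remaining mass
$\varepsilon$ by way of $T$ and $S$, over distance at most three. Thus
$W_1(m_T,m_S)\le1+2\varepsilon$.

To bound $W_1$ from below, consider the set $\{T'_1,\dots,T'_g\}$. Its
$m_T$-mass is at least $1-\varepsilon$. Its $m_S$-mass is at most $\varepsilon$,
because it contains no $S'_i$. Every transport therefore takes mass at least
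$1-2\varepsilon$ out of this set, over distance at least one. Thus
$W_1(m_T,m_S)\ge1-2\varepsilon$.

Since $\dspr(T,S)=1$, we conclude that
$|\kappa(T,S)|\le2\varepsilon\le(8k+52)/(n-1)$, which tends to zero for fixed
$k$.
\end{proof}

\end{document}
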